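\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\TM}{\mathcal{M}_{TM}}
\newcommand{\MP}{\mathcal{M}_{\mathcal{P}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[On disjointness from all totally minimal systems]{On disjointness from all totally minimal systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Qiu, Xu and Ye characterized the transitive systems that are disjoint from all totally minimal systems, and asked for a simpler proof. We give one. Sufficiency follows from a single auxiliary joining and a short induction, and necessity from a direct construction of a subshift. The only outside result needed, beyond elementary facts on minimal sets, is that a semi-continuous map has a point of continuity. The proof covers non-invertible maps, and it also gives a characterization without transitivity. We add a short proof of their theorem on transitive points in a product with a minimal system.
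\end{abstract}

\maketitle

\section{Introduction}

Throughout, a {\it topological dynamical system} (t.d.s., or system) is a pair $(X,T)$ in which $T$ is a continuous surjection of a compact metric space $X$.

\subsection{Motivations}
A {\it joining} of $(X,T)$ and $(Y,S)$ is a closed set $J\subset X\times Y$ that satisfies $(T\times S)J\subset J$ and projects onto both coordinates. Following Furstenberg \cite{F67}, the systems are {\it disjoint}, written $X\perp Y$, when they have no joining other than $X\times Y$.

Furstenberg asked which systems are disjoint from every minimal system. Huang and Ye \cite{HY05} showed that such a system has dense minimal points. Huang, Shao, Xu and Ye \cite{HSXY} proved that a system has this property exactly when it is disjoint from each member of a sequence of its own minimal sets with dense union.

Guo, Qiu, Xu and Ye \cite{GQXY} solved the corresponding problem for transitive systems and the class $\TM$ of totally minimal systems. Here the minimal sets of $X$ need not belong to the class, and the test systems are their totally minimal quasi-factors. The proof in \cite[Subsections 6.3 and 6.4]{GQXY} attaches to a joining one transitive hyperspace system and three sequences of quasi-factors. It compares their orders, transports disjointness through almost one-to-one extensions, and ends with a countability theorem built on lemmas of \cite{HSXY}. The closing remark of that section asks for a simpler argument. The purpose of this paper is to supply one.

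\subsection{Main results}
A {\it quasi-factor} of a minimal system $(M,T)$ is a minimal set of the induced map on the hyperspace $2^M$. We write $X\perp\TM$ if $X$ is disjoint from every member of $\TM$. Let $X_{TM}^\perp$ be the closure of the union of those minimal sets $M\subset X$ for which $M\perp\TM$. The result we reprove is \cite[Theorem D]{GQXY}.

\begin{thma}\label{A}
A transitive t.d.s. $(X,T)$ satisfies $X\perp\TM$ if and only if it has minimal sets $M_1,M_2,\ldots$ with dense union for which one of the following holds.
\begin{enumerate}
\item[(i)] $M_i\perp\TM$ for every $i$.
\item[(ii)] $X_{TM}^\perp$ is nowhere dense and, for every $i$, we have $M_i\not\perp\TM$ and $X\perp\Q$ for each totally minimal quasi-factor $\Q$ of $M_i$.
\end{enumerate}
\end{thma}

Transitivity serves only to separate the two cases. We deduce Theorem \ref{A} from the following statement.

\begin{thma}\label{B}
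For any t.d.s. $(X,T)$ the following are equivalent.
\begin{enumerate}
\item $X\perp\TM$.
\item $X$ has minimal sets $M_1,M_2,\ldots$ with dense union such that $X\perp\Q$ for each totally minimal quasi-factor $\Q$ of each $M_i$.
\end{enumerate}
\end{thma}

The idea for (2) $\Rightarrow$ (1) is to treat one minimal set $M$ at a time. The fibres of a joining $J$ determine a totally minimal quasi-factor $\Q$ of $M$. If $X\perp\Q$, then any member of $\Q$ together with any one further point lies in a fibre of $J$. Adding one point at a time, we obtain a fibre containing a whole orbit of $M$.

\medskip
The results of \cite{GQXY} on scattering rest on a separate statement, \cite[Theorem B]{GQXY}. It too has a short proof, which is independent of the two theorems above.

\begin{thma}\label{C}
Let $(Y,S)$ be minimal, let $(X\times Y,T\times S)$ be transitive, and let $x$ be a transitive point of $(X,T)$. Then $(x,y)$ is a transitive point for all $y$ in a dense $G_\delta$ subset of $Y$.
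\end{thma}

\begin{rem}
The following ideas come from earlier work. The construction of a quasi-factor from a semi-continuous map is due to Glasner \cite{G75}, and is also used in \cite{HSXY,GQXY}. Counting consecutive points of an orbit inside a closed set is the idea behind the order in \cite{HSXY}, and our induction step is a relative of \cite[Lemma 5.5]{HSXY}. The simplification comes from running this count in the fibres of $J$ itself, by means of the joining $R$ in Section \ref{suff}.

For transitive systems, Proposition \ref{dense} follows from \cite[Theorem 2.4]{HY05} and \cite[Remark 4.8]{DSY12}, as explained in \cite{GQXY}. Our proof of it is a version of the classical hierarchical block construction; see \cite{GW83,KLMPR} for closely related interpolation theorems. Theorem \ref{C} is in the spirit of the theorem of Akin and Kolyada \cite{AK03} on proximal cells. Finally, \cite{GQXY} announces a forthcoming treatment of non-transitive systems, which we have not seen.
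\end{rem}

\subsection{The organization of the paper}
Section \ref{prel} fixes notation and lists three standard facts. Sections \ref{suff} and \ref{nec} contain the two halves of the argument, and Section \ref{proofs} assembles them into Theorems \ref{A} and \ref{B}. Theorem \ref{C} is proved in Section \ref{scat}.

\section{Preliminary}\label{prel}

This section collects the background for Theorems \ref{A}, \ref{B} and \ref{C}.

\subsection{The general notions}
A set $K$ is {\it invariant} if $TK\subset K$. For $U,V\subset X$ put $N(U,V)=\{n\in\N: U\cap T^{-n}V\neq\emptyset\}$. The system is {\it transitive} if $N(U,V)\ne\emptyset$ for all non-empty open $U,V$. In that case a closed invariant set is either $X$ or nowhere dense. A {\it transitive point} is a point $x$ for which $\{T^nx:n\in\N\}$ is dense. The system is {\it weakly mixing} if $T\times T$ is transitive.

\subsection{Minimality}
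A {\it minimal set} is a non-empty closed invariant set containing no smaller one, and its elements are {\it minimal points}. Every non-empty closed invariant set contains a minimal set. Two minimal sets are equal or disjoint, and each is mapped onto itself. The image of a minimal set under a continuous equivariant map is minimal. A system $(Y,S)$ is {\it totally minimal} if $Y$ is a minimal set of $S^m$ for every $m\in\N$; this property passes to factors.

\begin{lem}\label{lift}
Let $(Y,S)$ be minimal and let $K\subset X\times Y$ be non-empty, closed and invariant. Then for each $y\in Y$ the set $K$ contains a minimal point of the form $(x,y)$.
\end{lem}
\begin{proof}
Any minimal subset of $K$ projects onto $Y$.
\end{proof}

\begin{lem}\label{natural}
Every minimal (resp. totally minimal) system $(Y,S)$ is a factor of a minimal (resp. totally minimal) homeomorphism $(\hat Y,\hat S)$, and $X\perp\hat Y$ implies $X\perp Y$.
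\end{lem}
\begin{proof}
Take the natural extension $\hat Y=\{(y_n)_{n\ge0}: Sy_{n+1}=y_n\text{ for all }n\}$, with $\hat S$ acting as $S$ in each coordinate. If $S^m$ is minimal, a non-empty closed $\hat S^m$-invariant set projects onto $Y$ in every coordinate, so it is dense and equals $\hat Y$. For the last assertion, the preimage in $X\times\hat Y$ of a joining is a joining.
\end{proof}

\subsection{Hyperspaces}
For a compact metric space $M$, let $2^M$ be the compact space of its non-empty closed subsets with the Hausdorff metric. For $L\subset M\times Y$ write $L[y]=\{x:(x,y)\in L\}$. We use the following case of the classical theorem on semi-continuous maps.

\begin{lem}[\cite{Fort}]\label{fort}
Let $M,Y$ be compact metric spaces, and let $L\subset M\times Y$ be a closed set that projects onto $Y$. Then the points of continuity of the map $Y\to 2^M$, $y\mapsto L[y]$, form a dense $G_\delta$ set.
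\end{lem}

\section{Joinings over one minimal set}\label{suff}

In this section we prove the statement that gives sufficiency.

\begin{prop}\label{key}
Let $J$ be a joining of a t.d.s. $(X,T)$ and a totally minimal homeomorphism $(Y,S)$, and let $M\subset X$ be a minimal set. If $X$ is disjoint from every totally minimal quasi-factor of $M$, then $M\times Y\subset J$.
\end{prop}

\begin{proof}
{\bf Step 1: the quasi-factor.} Let $L$ be the closure of the set of minimal points of $J\cap(M\times Y)$. It projects onto $Y$ by Lemma \ref{lift}. Since $(T\times S)L=L$ and $S$ is injective, $L[Sy]=TL[y]$ for all $y$. So the closure of $\{(L[y],y):y\in Y\}$ in $2^M\times Y$ is invariant, and we choose a minimal set $W$ in it. Then $W$ projects onto $Y$, and $A\subset J[y]$ for all $(A,y)\in W$ because $J$ is closed.

Fix a point of continuity $y_0$ of $y\mapsto L[y]$ and put $A_0=L[y_0]$. Then $(A_0,y_0)$ is the unique point of $W$ over $y_0$. If $W'\subset W$ is a minimal set of $(T\times S)^m$, then so is $(T\times S)W'$. Both project onto $Y$, as $S^m$ is minimal, so both contain $(A_0,y_0)$ and they coincide. Hence $W'=W$, and $W$ is totally minimal. The projection $\Q$ of $W$ to $2^M$ is therefore a totally minimal quasi-factor of $M$, and $A_0\in\Q$.

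\medskip
{\bf Step 2: adding one point.} Consider the closed invariant set
\[
R=\{(x,A)\in X\times\Q:\ A\cup\{x\}\subset J[y]\text{ for some }y\in Y\}.
\]
Every $x\in X$ lies in some $J[y]$, and every $J[y]$ contains a member of $\Q$. So $R$ projects onto $X$, and by minimality also onto $\Q$. Since $X\perp\Q$, we get $R=X\times\Q$. In particular,
\begin{equation}\label{add}
\text{for each $x\in X$ there is $y\in Y$ with } A_0\cup\{x\}\subset J[y].
\end{equation}

\medskip
{\bf Step 3: induction.} For $k\ge0$ let
\[
K_k=\{(z,y)\in M\times Y:\ z,Tz,\ldots,T^kz\in J[y]\}.
\]
These sets are closed, invariant and decreasing, and $K_0\ne\emptyset$. Suppose $K_k\neq\emptyset$. By Lemma \ref{lift} it contains a minimal point $(z,y_0)$. For $0\le j\le k$ the point $(T^jz,y_0)$ lies in $J\cap(M\times Y)$, and it is minimal because $T^j\times\id$ commutes with $T\times S$. Thus $z,Tz,\ldots,T^kz\in L[y_0]=A_0$. Applying \eqref{add} to $x=T^{k+1}z$ gives $K_{k+1}\ne\emptyset$.

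By compactness some $(z,y)$ lies in every $K_k$. The orbit of $z$ is dense in $M$, so $M\times\{y\}\subset J$. Then $M\times\{S^ny\}\subset J$ for all $n\in\N$, and hence $M\times Y\subset J$.
\end{proof}

\section{Density of minimal points}\label{nec}

In this section we prove the statement that gives necessity.

\begin{prop}\label{dense}
If the minimal points of a t.d.s. $(X,T)$ are not dense, then $X\not\perp Y$ for some totally minimal, weakly mixing subshift $(Y,\sigma)$ of $\{0,1\}^{\Z}$.
\end{prop}

\begin{proof}
Choose a non-empty open set $U$ whose closure contains no minimal point. Say that a finite or infinite binary word $w_0w_1\cdots$ {\it fits} $x\in X$ if $T^ix\notin U$ whenever $w_i=1$. A concatenation $ww'$ fits $x$ exactly when $w$ fits $x$ and $w'$ fits $T^{|w|}x$.

For a finite word $u$, the open set $\bigcap_{0\le i<|u|}T^{-i}(X\setminus\overline U)$ contains all minimal sets, so every orbit enters it. By compactness there is $g(u)\in\N$ such that
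\begin{equation}\label{gap}
\text{for each $x\in X$ there is $0\le i\le g(u)$ such that $u$ fits $T^ix$.}
\end{equation}

\medskip
{\bf Step 1: blocks.} We define integers $\ell_0<\ell_1<\cdots$ and words called {\it $k$-blocks}, with lengths in $[\ell_k,2\ell_k)$. A finite concatenation of $k$-blocks is a {\it $k$-word}. We require that
\begin{equation}\label{fit}
\text{for all $x\in X$ and $n\ge\ell_k$, some $k$-word of length $n$ fits $x$.}
\end{equation}
Let $\ell_0=1$ and let the $0$-blocks be $0$ and $1$; the word $0^n$ fits every point. Given level $k$, take a $k$-word $v_k$ in which every concatenation of two $k$-blocks occurs. By \eqref{fit} there are $k$-words $c_0,\ldots,c_k$ with $|c_j|=\ell_k+j$. Put
\[
u_k=v_k\,c_0\,v_k\,c_1\cdots v_k\,c_k\,v_k,\qquad \ell_{k+1}=2\ell_k+|u_k|+g(u_k).
\]
The $(k+1)$-blocks are the $k$-words with length in $[\ell_{k+1},2\ell_{k+1})$ in which $u_k$ occurs.

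To verify \eqref{fit} at level $k+1$ we may assume $n\in[\ell_{k+1},2\ell_{k+1})$, since every larger integer is a sum of such integers. By \eqref{gap} applied to $T^{\ell_k}x$, the word $u_k$ fits $T^ix$ for some $i\in[\ell_k,\ell_k+g(u_k)]$. Both $i$ and $n-i-|u_k|$ are at least $\ell_k$. So there are $k$-words $a,b$ of these lengths that fit $x$ and $T^{i+|u_k|}x$ respectively. Then $a\,u_k\,b$ is a $(k+1)$-block of length $n$ that fits $x$.

\medskip
{\bf Step 2: the subshift.} Let $Y_k\subset\{0,1\}^{\Z}$ consist of the sequences that can be cut into $k$-blocks. These sets are non-empty, shift-invariant and decreasing, and they are closed because there are finitely many $k$-blocks. Let $Y=\bigcap_kY_k$.

A word of length at most $\ell_k$ that occurs in $Y$ lies within two consecutive $k$-blocks, so it occurs in $v_k$. Also $u_k$ occurs with bounded gaps in every point of $Y$. Hence $Y$ is minimal. Moreover, any two words occurring in $Y$ occur in $v_k$ for all large $k$, and the words $v_kc_jv_k$ then exhibit them at $k+1$ consecutive distances. So $N(V,V')$ contains arbitrarily long intervals for all non-empty open $V,V'\subset Y$. By minimality these sets also have bounded gaps. Any two of them therefore meet, which is weak mixing.

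Let $Z\subset Y$ be a minimal set of $\sigma^m$. The sets $Z,\sigma Z,\ldots,\sigma^{m-1}Z$ cover $Y$ and are pairwise equal or disjoint, so $Z$ is open. Choose $n\in N(Z,Z)$ with $n\equiv1\pmod m$. Then $\sigma Z=\sigma^nZ$ meets $Z$, so $\sigma Z=Z$ and $Z=Y$. Thus $Y$ is totally minimal.

\medskip
{\bf Step 3: the joining.} The set $J=\{(x,y)\in X\times Y: y_0y_1\cdots\text{ fits }x\}$ is closed and invariant. Given $x$, repeated use of \eqref{fit} shows that each $Y_k$ contains a point $y$ for which $y_0y_1\cdots$ fits $x$. By compactness so does $Y$. Hence $J$ projects onto $X$, and by minimality onto $Y$. It misses $U\times\{y\in Y:y_0=1\}$, which is non-empty since $1$ occurs in $u_0$. So $X\not\perp Y$.
\end{proof}

\section{Systems disjoint from all totally minimal systems}\label{proofs}

In this section we combine the two propositions, and then note that the argument applies to other classes of minimal systems.

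\subsection{The proofs of Theorems \ref{A} and \ref{B}}
Fix a base $\{U_i\}_{i\in\N}$ of non-empty open subsets of $X$.

\begin{proof}[Proof of Theorem \ref{B}]
(1) $\Rightarrow$ (2). By Proposition \ref{dense}, each $U_i$ meets a minimal set $M_i$. The required disjointness is a special case of (1).

(2) $\Rightarrow$ (1). By Lemma \ref{natural} it is enough to consider a joining $J$ of $X$ with a totally minimal homeomorphism $(Y,S)$. Proposition \ref{key} gives $M_i\times Y\subset J$ for every $i$, so $J=X\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose $X\perp\TM$. The set $X_{TM}^\perp$ is closed and invariant, so it is $X$ or is nowhere dense. In the first case each $U_i$ meets a minimal set $M_i\perp\TM$, and (i) holds. In the second case Proposition \ref{dense} gives a minimal set $M_i$ meeting the non-empty open set $U_i\setminus X_{TM}^\perp$. Then $M_i\not\perp\TM$, and (ii) holds.

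Conversely, (ii) implies $X\perp\TM$ by Theorem \ref{B}. If (i) holds and $J$ is a joining of $X$ and $Y\in\TM$, then $J\cap(M_i\times Y)$ is a joining of $M_i$ and $Y$. So it equals $M_i\times Y$ for every $i$, and $J=X\times Y$.
\end{proof}

\subsection{Other classes of minimal systems}
We also recover the abstract form \cite[Theorem 6.1]{GQXY}. Let $\MP$ be the class of minimal systems with a property $\mathcal P$. An extension of minimal systems is {\it almost one-to-one} if its fibres over a residual set are singletons.

\begin{thm}\label{P}
Suppose that $\MP$ is closed under factors and minimal almost one-to-one extensions, and that every transitive system disjoint from $\MP$ has dense minimal points. Then Theorem \ref{A} holds with $\mathcal P$ in place of total minimality.
\end{thm}

\begin{proof}
The second hypothesis replaces Proposition \ref{dense}. Elsewhere, total minimality was used only to know that $\hat Y$, $W$ and $\Q$ belong to the class. The system $\Q$ is a factor of $W$, and $W\to Y$ is one-to-one over the dense $G_\delta$ set of Lemma \ref{fort}. For $\hat Y$ we use two facts about a minimal map $S$ from \cite{KST01}: the set $D$ of points with exactly one preimage is residual, and $S$ maps residual sets to residual sets. Each point of the residual set $\bigcap_{n\ge0}S^nD$ has a unique preimage, which again lies in that set. So $\hat Y\to Y$ is almost one-to-one.
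\end{proof}

For weak mixing, the second hypothesis is supplied by Proposition \ref{dense}.

\section{Scattering and the proof of Theorem \ref{C}}\label{scat}

This section uses nothing from Sections \ref{suff}--\ref{proofs}.

\begin{proof}[Proof of Theorem \ref{C}]
Let $V\subset Y$ be non-empty and open, and let $K$ be the closure of $\bigcup_{n\in\N}\{T^nx\}\times S^nV$. We claim that $K=X\times Y$.

There is $r$ with $Y=\bigcup_{j=0}^rS^jV$. For a minimal homeomorphism this follows from compactness, and the general case follows by projecting from $\hat Y$. The closed invariant sets $(\id\times S^j)K$, $0\le j\le r$, therefore cover $\{T^nx\}\times Y$ for every $n$, and so they cover $X\times Y$. One of them has non-empty interior, and by transitivity it equals $X\times Y$. For this $j$,
\[
K\supset(T\times S)^jK=(T^j\times\id)(X\times Y)=X\times Y,
\]
which proves the claim.

As $V$ was arbitrary, for each non-empty open $O\subset X\times Y$ the open set
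\[
\{y\in Y:(T^nx,S^ny)\in O\text{ for some }n\in\N\}
\]
is dense. Intersecting these sets over a countable base completes the proof.
\end{proof}

A system is {\it scattering} if its product with each minimal system is transitive. A set $A\subset\N$ is an {\it $R$-sequence} if each minimal system $(Y,S)$ has a point $y$ with $\{S^ny:n\in A\}$ dense. We obtain \cite[Theorem C]{GQXY}.

\begin{cor}
For a transitive t.d.s. $(X,T)$ the following are equivalent.
\begin{enumerate}
\item $X$ is scattering.
\item For each minimal $Y$, every transitive point of $X$ is the first coordinate of a transitive point of $X\times Y$.
\item $\{n\in\N:T^nx\in U\}$ is an $R$-sequence whenever $x$ is a transitive point and $U\subset X$ is non-empty and open.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{C} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is immediate. Assume (3). Let $(Y,S)$ be minimal, and let $U,U'\subset X$ and $V,V'\subset Y$ be non-empty and open. Pick a transitive point $x\in U$, put $A=\{n\in\N:T^nx\in U'\}$, and pick $y$ with $\{S^ny:n\in A\}$ dense. Every $S^ky$ has the same property because $S$ is onto, so we may take $y\in V$. Then $S^ny\in V'$ for some $n\in A$, and this $n$ lies in $N(U\times V,U'\times V')$.
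\end{proof}

\end{document}
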